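\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\ep}{\hfill {$\Box$}\medskip}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\ad}{\mathrm{ad}_A}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{{\mathbb T}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cW}{{\cal W}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cT}{{\cal T}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\title{The Sharp Regularity Threshold in the Mourre Theory\\ for Unitary Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $U$ be a unitary operator which satisfies a Mourre estimate with respect to a self-adjoint operator $A$. The absence of singular continuous spectrum is known under the Dini-type condition $U\in\cC^{1,1}(A)$. We prove it under the square Dini condition $U\in\cC^{1,2}(A)$, together with a limiting absorption principle in $L^p$. This threshold is exact: for every modulus of continuity which is not square Dini, some operator with that regularity satisfies a global strict Mourre estimate and has purely singular continuous spectrum. Below the threshold, we bound the Hausdorff singularity of the spectral measures, and we find their optimal H\"older exponent when the commutator is merely bounded. The results are applied to the resonant AC-Stark oscillator and to Schr\"odinger operators.
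\end{abstract}

\section{Introduction}

Mourre's method \cite{mo} deduces spectral information from two hypotheses: a commutator with an auxiliary operator $A$ is locally positive, and it is sufficiently regular with respect to $A$. For self-adjoint operators with a spectral gap, the second hypothesis was reduced to the class $\cC^{1,1}(A)$ in \cite{abg}. For unitary operators, the theory was developed with two commutators in \cite{abcf} and with a Dini continuous commutator in \cite{frt}. Astaburuaga, Bourget and Cort\'es \cite[Theorem 2.3]{abc} reached the class $\cC^{1,1}(A)$ with no gap condition. Kruse \cite{kr} has recently given an independent proof and deduced the gapless self-adjoint case.

All these works exclude singular continuous spectrum through locally uniform resolvent bounds. For such bounds, $\cC^{1,1}(A)$ is optimal on the Besov scale \cite[Appendix 7.B]{abg}. This does not tell how much regularity the spectral conclusion requires. For the larger class $C^1_u(A)$, Gol\'enia and Mandich \cite{gm} showed that the spectral measures are Rajchman measures away from the eigenvalues, and left their absolute continuity undecided.

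We show that the exact condition is a square Dini condition. Theorem \ref{main} gives its sufficiency and Theorem \ref{sharp} its necessity; in particular, $C^1_u(A)$ is not enough. Theorems \ref{gauge} and \ref{one} describe what remains true at every lower regularity, down to $C^1(A)$.

We use Mourre's regularized resolvent and the mollification procedure of \cite{abg}. As in \cite{kr}, the approximants of $U$ are not unitary. The new step is to extract from the differential inequality a bound on the logarithmic gradient of the Poisson integral of a spectral measure. Such a bound enters the integral means only through its square. This last mechanism is classical in function theory: see Carleson \cite{ca}, Gonz\'alez and Nicolau \cite{gn} and \cite[Chapter 8]{po}. Our counterexamples are built on sparse Verblunsky coefficients. That sparse perturbations produce singular spectrum goes back to Pearson \cite{pe}; see also \cite{kls} and \cite[Chapter 12]{si}. The point here is that they admit a conjugate operator with a strictly positive commutator of prescribed regularity.

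The abstract results are stated in Section 2 and applied in Section 3. The positive results are proved in Section 4 and their optimality in Section 5. Two auxiliary lemmas are established in Sections 6 and 7.\\

\noindent{\bf Notations:} $U$ is unitary and $A$ is self-adjoint on a complex Hilbert space $\cH$, whose scalar product is linear in the second variable. We set $\bra A\ket=(1+A^2)^{1/2}$ and denote by $\cH_{1/2}$ the domain of $\bra A\ket^{1/2}$, with norm $\|\varphi\|_{1/2}=\|\bra A\ket^{1/2}\varphi\|$. The boundary of the unit disk ${\mathbb D}$ is identified with $\T=\R/2\pi{\mathbb Z}$, and $E(\cdot)$ is the spectral measure of $U$ on $\T$. The length of an arc $I$ is $|I|$. Given $h:(0,1]\to(0,\infty)$, a subset of $\T$ is {\it $h$-null} if, for every $\delta\in(0,1)$, it is covered by countably many arcs $I_j$ with $|I_j|\le\delta$ and $\sum_jh(|I_j|)\le\delta$. The constant $C$ may change from line to line.

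\section{The Abstract Results}

We first recall the regularity classes; see \cite[Chapter 5]{abg}. For a bounded operator $X$, let $\cW_tX=e^{itA}Xe^{-itA}$ and
\[
\omega_X(t)=t^{-1}\|\cW_tX+\cW_{-t}X-2X\|,\qquad t>0 .
\]

\begin{defin} The operator $X$ belongs to $C^1(A)$ (resp. $C^1_u(A)$) if $t\mapsto\cW_tX$ is $C^1$ in the strong (resp. norm) topology. Its derivative at $0$ is then $i\,\ad X$, where $\ad X=[A,X]$. For $1\le p<\infty$, $X$ belongs to $\cC^{1,p}(A)$ if $\int_0^1\omega_X(t)^p\,dt/t<\infty$.
\end{defin}

If $X\in C^1(A)$, then $\omega_X\le2\|\ad X\|$. Since $\cC^{1,1}(A)\subset C^1_u(A)$, it follows that $\cC^{1,1}(A)\subset C^1(A)\cap\cC^{1,2}(A)$. For $U\in C^1(A)$, we write
\[
B=U^*\ad U=U^*AU-A,\qquad\mbox{so that}\qquad\ad U^*=-BU^* .
\]
The identity $\cW_tU+\cW_{-t}U-2U=i\int_0^t(\cW_s-\cW_{-s})(UB)\,ds$ gives
\begin{equation}\label{firstsecond}
\omega_U(t)\le2\sup_{0<s\le t}\|\cW_sB-B\|+t\|B\|^2 .
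\end{equation}
We keep the terminology of \cite{abc} for the Mourre estimate.

\begin{defin} $U$ is propagating with respect to $A$ on $\Theta\subset\T$ if $U\in C^1(A)$ and $E(\Theta)BE(\Theta)\ge cE(\Theta)+K_0$ for some $c>0$ and some compact operator $K_0$. It is strictly propagating if one can take $K_0=0$.
\end{defin}

From now on $\Theta$ is open, and $\Theta'$ denotes $\Theta$ with the eigenvalues of $U$ removed. Our main result is:

\begin{thm}\label{main} Assume that $U$ is propagating with respect to $A$ on $\Theta$ and that $U\in\cC^{1,2}(A)$, that is,
\[
\int_0^1\|e^{itA}Ue^{-itA}+e^{-itA}Ue^{itA}-2U\|^2\,\frac{dt}{t^3}<\infty .
\]
Then:
\begin{itemize}
\item[(i)] The eigenvalues of $U$ in $\Theta$, counted with multiplicity, are finite in number.
\item[(ii)] Let $K\subset\Theta'$ be compact, $1<p<\infty$ and $\varphi,\psi\in\cH_{1/2}$. For each sign, the functions $\theta\mapsto\bra\varphi,(1-r^{\pm1}e^{i\theta}U^*)^{-1}\psi\ket$ converge in $L^p(K)$ and almost everywhere on $K$ as $r\uparrow1$. Their norms in $L^p(K)$ are at most $C_{K,p}\|\varphi\|_{1/2}\|\psi\|_{1/2}$.
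\item[(iii)] $U$ has no singular continuous spectrum in $\Theta$.
\end{itemize}
If the propagation is strict, the spectrum of $U$ in $\Theta$ is purely absolutely continuous.
\end{thm}

Statement (i) is known and uses only the propagation hypothesis. The next two results require no regularity beyond $C^1(A)$. For a bounded function $\omega\ge0$ and $\lambda>0$, let
\[
h_{\omega,\lambda}(t)=t\,\exp\Big(\lambda\int_t^1\omega(s)^2\,\frac{ds}{s}\Big),\qquad0<t\le1 .
\]

\begin{thm}\label{gauge} Assume that $U$ is propagating with respect to $A$ on $\Theta$. For every compact $K\subset\Theta'$ there exists $\lambda>0$ such that $E(N)=0$ for all $h_{\omega_U,\lambda}$-null Borel sets $N\subset K$. In particular, if $\omega_U(t)\to0$ as $t\to0$, for instance if $U\in C^1_u(A)$, then $E$ vanishes on the Borel subsets of $\Theta'$ of Hausdorff dimension less than $1$.
\end{thm}

\begin{thm}\label{one} Assume that $U\in C^1(A)$ and that, for some $0<c_-<c_+$,
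\begin{equation}\label{twosided}
c_-E(\Theta)\le E(\Theta)BE(\Theta)\le c_+E(\Theta).
\end{equation}
Let $\kappa=(c_+-c_-)/(c_++c_-)$ and let $K\subset\Theta$ be compact. Then:
\begin{itemize}
\item[(i)] $\|E(I)\varphi\|^2\le C|I|^{1-\kappa}\|\varphi\|_{1/2}^2$ for all arcs $I\subset K$ and all $\varphi\in\cH_{1/2}$.
\item[(ii)] $E$ vanishes on the Borel subsets of $\Theta$ of Hausdorff dimension less than $1-\kappa^2$.
\end{itemize}
\end{thm}

We turn to optimality. A {\it modulus} is a nondecreasing function $\omega:(0,1]\to(0,1)$ such that $\omega(t)/t$ is nonincreasing. Constant functions are allowed.

\begin{thm}\label{sharp} Let $(e_n)$ be the canonical basis of $\ell^2({\mathbb Z})$ and $Ae_n=ne_n$. There is an absolute constant $\lambda_0>0$ with the following property. For every modulus $\omega$ there exists a unitary operator $U\in C^1(A)$, strictly propagating on $\T$, such that
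\begin{equation}\label{example}
\|B-1\|\le\omega(1)/4,\qquad\|\cW_tB-B\|\le\omega(t)\quad(0<t\le1),
\end{equation}
and:
\begin{itemize}
\item[(i)] If $\int_0^1\omega(t)^2dt/t=\infty$, then $U$ has purely singular continuous spectrum, and $E(N)=1$ for some $h_{\omega,\lambda_0}$-null Borel set $N$.
\item[(ii)] If $\int_0^1\omega(t)\,dt/t=\infty$, then $\bra e_0,(1-zU^*)^{-1}e_0\ket$ is unbounded on ${\mathbb D}$.
\end{itemize}
Moreover, for every $\kappa\in(0,1)$ there exists a unitary operator $U\in C^1(A)$ with $1-\kappa\le B\le1+\kappa$ such that $\sup_I|I|^{-s}\|E(I)e_0\|^2=\infty$ for all $s>1-\kappa$.
\end{thm}

Theorems \ref{main} and \ref{sharp}, together with (\ref{firstsecond}) and the bound $\omega(t)\ge\omega(1)t$, give the announced threshold:

\begin{cor} Let $\omega$ be a modulus. The propagation property on $\Theta$ excludes singular continuous spectrum in $\Theta$ for all pairs $(U,A)$ with $\omega_U=O(\omega)$ if and only if
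\[
\int_0^1\omega(t)^2\,\frac{dt}{t}<\infty .
\]
The same holds for the pairs with $\|\cW_tB-B\|=O(\omega(t))$.
\end{cor}

\noindent{\bf Remark:} For $\omega(t)\asymp|\log t|^{-\beta}$ near $0$, the results of \cite{frt}, \cite{abc}, \cite{kr} require $\beta>1$. The exact range is $\beta>1/2$. The counterexample with $\beta=1/2$ belongs to $C^1_u(A)$ and to $\cC^{1,p}(A)$ for every $p>2$.\\

\noindent{\bf Remark:} Theorem \ref{sharp} also shows that $p=\infty$ is not allowed in Theorem \ref{main}, that the gauge of Theorem \ref{gauge} is optimal up to the value of $\lambda$, and that the exponent $1-\kappa$ is optimal. With $\omega\equiv\kappa$, it gives a spectral measure carried by a set of dimension at most $1-\lambda_0\kappa^2$. Thus the loss $\kappa^2$ in Theorem \ref{one} (ii) has the right order. We do not determine the best constant in front of it.\\

No gap condition has been imposed, so the results pass to self-adjoint operators.

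\begin{cor}\label{sa} Let $H$ be self-adjoint, with spectral measure $E_H$, and assume that $R=(H+i)^{-1}\in C^1(A)\cap\cC^{1,2}(A)$. Let $I$ be a bounded open interval such that $E_H(I)\,i[H,A]\,E_H(I)\ge cE_H(I)+K_0$, with $c>0$ and $K_0$ compact. Then $H$ has no singular continuous spectrum in $I$.
\end{cor}
\pf The Cayley transform $U=1-2iR$ satisfies $U^*[-A,U]=2R^*\,i[H,A]\,R$. It is therefore propagating with respect to $-A$ on the image of $I$, and Theorem \ref{main} applies. \ep

Conversely, the inverse Cayley transform of the above counterexample is a self-adjoint operator of class $C^1_u(A)$. It satisfies a strict Mourre estimate with respect to $-A$ on every bounded interval, and its spectrum is purely singular continuous. Hence the Kato-type smoothness estimate fails in this class, which answers a question of \cite[Section 1]{gm}.

\section{On AC-Stark and Schr\"odinger Operators}

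\subsection{The resonant harmonic oscillator}

We return to the model of \cite[Section 3]{abc}. Let ${\cal E}$ be a real continuous function of period $T$, $\omega_0=2\pi/T$ and $p=-i\partial_x$. Let $V\in C^1(\R)$ be real, with $V$ and $V'$ bounded. Denote by $U(t)$ the propagator from time $0$ on $L^2(\R)$ of
\[
H(t)=\tfrac12(p^2+\omega_0^2x^2)+{\cal E}(t)x+V(x),
\]
and by $U_0(t)$ the propagator for $V=0$. We write $\int_0^T{\cal E}(t)e^{i\omega_0t}dt=\varrho e^{i\vartheta}$ and assume that $\varrho>0$. The argument of \cite{abc} uses $V\in\cC^{1,1}(p)$. We only need $V\in\cC^{1,2}(p)$.

\begin{thm} Assume that
\[
\int_0^1\sup_x|V(x+s)+V(x-s)-2V(x)|^2\,\frac{ds}{s^3}<\infty .
\]
\begin{itemize}
\item[(a)] If $V'(x)\to0$ as $|x|\to\infty$, then $U(T)$ has no singular continuous spectrum and its eigenvectors span a finite-dimensional space.
\item[(b)] If $2T\|V'\|_\infty<\pi\varrho$, then $U(T)$ is purely absolutely continuous.
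\end{itemize}
\end{thm}
\pf Let $A=\omega_0x\sin\vartheta-p\cos\vartheta$, $c(t)=\cos(\omega_0t-\vartheta)$ and $x(t)=U_0(t)^*xU_0(t)$. Solving the Heisenberg equations $\dot x=p$, $\dot p=-\omega_0^2x-{\cal E}$ gives
\[
\cW_sU_0(T)=e^{is\varrho}U_0(T),\qquad e^{isA}x(t)e^{-isA}=x(t)-sc(t).
\]
Let $\Omega(t)=U_0(t)^*U(t)$. Then $\Omega_s=\cW_s\Omega$ solves $i\partial_t\Omega_s=V(x(t)-sc(t))\Omega_s$ with $\Omega_s(0)=1$. Duhamel's formula gives first $\|\Omega_s(t)-\Omega(t)\|\le C|s|$ on $[0,T]$, and then, in norm,
\[
U(T)^*\cW_sU(T)=1+is\varrho-i\int_0^TU(t)^*\big(V(x-sc(t))-V(x)\big)U(t)\,dt+O(s^2).
\]
Add the formulas for $s$ and $-s$ and apply Minkowski's inequality in $L^2(ds/s^3)$. This shows that $U(T)\in\cC^{1,2}(A)$. Differentiating strongly at $s=0$, we get $U(T)\in C^1(A)$ and
\[
B=\varrho+\int_0^Tc(t)\,U(t)^*V'U(t)\,dt .
\]
The integral has norm at most $2T\|V'\|_\infty/\pi$, so in case (b) the propagation is strict on $\T$. By \cite[Paragraph 3.3]{abc}, which builds on \cite{ev}, $\int_0^TU(t)^*W(\cdot,t)U(t)\,dt$ is compact whenever $W$ is continuous and vanishes as $|x|\to\infty$ uniformly in $t$. So in case (a), $U(T)$ is propagating on $\T$. Theorem \ref{main} concludes. \ep

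\subsection{Potentials beyond the short-range class}

\begin{thm} Let $V\in L^\infty(\R^n)$ be real, let $V_k$ be its restriction to $\{2^k\le\bra x\ket<2^{k+1}\}$, and $a_k=2^k\|V_k\|_\infty$. If $\sum_{k\ge0}a_k^2<\infty$, then $H=-\Delta+V$ has no singular continuous spectrum.
\end{thm}

This covers $V(x)=O(|x|^{-1}(\log|x|)^{-\beta})$ with $\beta>1/2$, in any dimension and with no assumption on derivatives. The classical short-range condition is $\sum a_k<\infty$ \cite[Chapter XIV]{ho}. We claim no optimality here: for $n=1$, $V=O(|x|^{-1})$ suffices \cite{ki}.\\

\pf Let $p=-i\nabla$ and $A=(x\cdot p+p\cdot x)/2$, so that $H_t:=e^{itA}He^{-itA}=-e^{-2t}\Delta+V(e^tx)$. Denote by $\|\cdot\|_{(j)}$ the operator norm between the Sobolev spaces ${\rm H}^j$ and ${\rm H}^{-j}$. For $|t|\le1$, $e^{itA}$ is uniformly bounded on these spaces. As forms,
\[
[A,V]=p\cdot xV-Vx\cdot p+inV ,
\]
so $\|H_t-H\|_{(1)}\le C|t|$. The operators $(H_t+i)^{-1}:{\rm H}^{-1}\to{\rm H}^1$ are uniformly bounded. With $R=(H+i)^{-1}$, the resolvent identity thus gives $\cW_tR-R=-R(H_t-H)R+O(t^2)$, and $R\in C^1(A)$.

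Next, $\|A^2V_k-2AV_kA+V_kA^2\|_{(2)}\le C4^k\|V_k\|_\infty$. Using either this bound or the trivial one for each $V_k$, we obtain
\[
\omega_R(t)\le Ct+C\sum_ka_k\min\big(2^kt,(2^kt)^{-1}\big).
\]
By the Cauchy--Schwarz inequality, $R\in\cC^{1,2}(A)$. Finally, $i[H,A]=2H-2V-i[A,V]$, and $R^*(2V+i[A,V])R$ is compact because $a_k\to0$. Corollary \ref{sa} applies on every open interval with compact closure in $(0,\infty)$, and the negative spectrum is discrete. \ep

\section{On the proofs of Theorems \ref{main}, \ref{gauge} and \ref{one}}

\subsection{The Virial Theorem and a reduction}

We use the following consequences of the Virial Theorem; see \cite{abcf} and \cite[Paragraph 4.1]{abc}. If $U$ is propagating on $\Theta$, it has finitely many eigenvalues there, counted with multiplicity, and none if the propagation is strict. Moreover, $U$ is strictly propagating on a neighbourhood of each point of $\Theta'$.

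A compact subset of $\Theta'$ is a finite union of compact subsets of such neighbourhoods. Since $B$ is bounded, we may assume throughout this section that (\ref{twosided}) holds. Note that $0<\kappa<1$. We fix an arbitrary compact set $K\subset\Theta$ and a vector $\varphi$ with $\|\varphi\|_{1/2}\le1$. The constants will not depend on $\varphi$.

Let $\mu=\bra\varphi,E(\cdot)\varphi\ket$. For $\zeta=\theta+iy$ we always write $z=e^{i\zeta}$. For $y>0$, set
\[
F(\zeta)=\bra\varphi,(2(1-zU^*)^{-1}-1)\varphi\ket
\]
and
\begin{equation}\label{poisson}
v(\zeta)=1+\Re F(\zeta)=1+\int_\T\frac{1-|z|^2}{|e^{i\tau}-z|^2}\,d\mu(\tau).
\end{equation}
Then $|\nabla v|=|F'|$, and the usual bounds on the Poisson kernel give
\begin{equation}\label{kernel}
\mu([\theta-y,\theta+y])\le Cy\,v(\theta+iy),\qquad v(\theta+iy)\le C/y\qquad(0<y\le1).
\end{equation}
Our aim is to estimate $y|F'|/v$.

\subsection{A quadratic estimate}

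The localization of $\varphi$ is measured by $b(t)=t^{1/2}\|\min(\bra A\ket,t^{-1})\varphi\|$, $t>0$. By the spectral theorem,
\begin{equation}\label{b}
b\le1,\qquad\int_0^\infty b(t)^2\frac{dt}{t}\le2,\qquad b(st)\le\max(s,s^{-1})^{1/2}b(t).
\end{equation}
Also, $\|\varphi\|\le3t^{-1/2}b(t)$ for $t\le3$.

\begin{lem}\label{quad} Let $X\in C^1(A)$ with $\|X\|\le e^{-d}$, where $0<d\le3$. Let $G=(1-X)^{-1}$ and $w=1+\Re\bra\varphi,(2G-1)\varphi\ket$. Then $w\ge1$, $\|G\|\le C/d$, and
\begin{gather*}
\|G\varphi\|+\|G^*\varphi\|\le C\sqrt{w/d},\\
|\bra\varphi,(\ad G)\varphi\ket|\le C(1+\|\ad X\|)\,d^{-1}b(d)\sqrt w .
\end{gather*}
\end{lem}
\pf All statements but the last follow from the Neumann series and from
\[
G+G^*-1=G^*(1-X^*X)G=G(1-XX^*)G^* .
\]
Write $\varphi=\varphi_1+\varphi_2$, where $\varphi_1$ is the spectral projection of $\varphi$ on $\{\bra A\ket\le1/d\}$. Then $\|A\varphi_1\|\le d^{-1/2}b(d)$ and $\|\varphi_2\|\le d^{1/2}b(d)$. If $G^\sharp$ stands for $G$ or $G^*$, we get $\|G^\sharp\varphi_2\|\le Cd^{-1/2}b(d)$. Since $b\le1\le w$, we also get $\|G^\sharp\varphi_1\|\le C\sqrt{w/d}$. As $\ad G=G(\ad X)G$,
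\begin{align*}
\bra\varphi,(\ad G)\varphi\ket={}&\bra A\varphi_1,G\varphi_1\ket-\bra G^*\varphi_1,A\varphi_1\ket\\
&+\bra G^*\varphi_2,(\ad X)G\varphi\ket+\bra G^*\varphi_1,(\ad X)G\varphi_2\ket ,
\end{align*}
and each term obeys the stated bound. \ep

\subsection{Differential inequalities}

The first inequality needs no regularization.

\begin{prop}\label{first} For $\theta\in K$ and $0<y\le2$,
\begin{equation}\label{grad1}
y|F'(\zeta)|\le\kappa\,v(\zeta)+Cb(y)\sqrt{v(\zeta)} .
\end{equation}
Consequently, for $\theta\in K$ and $0<y\le y'\le2$,
\begin{equation}\label{compare}
C^{-1}(y/y')^\kappa\le\frac{v(\theta+iy')}{v(\theta+iy)}\le C(y'/y)^\kappa .
\end{equation}
\end{prop}
\pf Let $G=(1-zU^*)^{-1}$ and $c_0=(c_++c_-)/2$. We have $F'=2iz\bra\varphi,GU^*G\varphi\ket$ and $\ad G=-zGBU^*G$. Hence
\[
\frac{c_0}{2i}F'=z\bra G^*\varphi,(c_0-B)U^*G\varphi\ket-\bra\varphi,(\ad G)\varphi\ket .
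\]
By (\ref{twosided}), $\|E(\Theta)(c_0-B)E(\Theta)\|\le\kappa c_0$. Since $\theta\in K$, we have $\|E(\T\setminus\Theta)G^\sharp\|\le C$. Finally, $\|G^*\varphi\|=\|G\varphi\|$ because $G$ is normal. Therefore
\[
|F'|\le2\kappa e^{-y}\|G\varphi\|^2+C\|\varphi\|\,\|G\varphi\|+C|\bra\varphi,(\ad G)\varphi\ket| .
\]
Now $2e^{-y}\|G\varphi\|^2=(v-1)/\sinh y\le v/y$. By Lemma \ref{quad} with $X=zU^*$ and $d=y$, the other two terms are at most $Cy^{-1}b(y)\sqrt v$. This proves (\ref{grad1}).

With $C$ as in (\ref{grad1}), the function $f=\sqrt v+C/\kappa$ satisfies $y|\partial_yf|\le\kappa f/2$ and is comparable to $\sqrt v$. Integration in $y$ gives (\ref{compare}). \ep

We now replace $\kappa$ in (\ref{grad1}) by an average of $\omega_U$. For $\delta>0$ and a bounded Borel function $f\ge0$ on $(0,\infty)$, let
\[
\cT_\delta f(t)=\int_0^\infty\min(s,s^{-1})^\delta f(st)\,\frac{ds}{s}.
\]
This function is bounded, and for $0<y\le1$,
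\begin{equation}\label{average}
\int_y^1(\cT_\delta f)^2\,\frac{dt}{t}\le C_\delta\Big(\|f\|_\infty^2+\int_y^1f^2\,\frac{dt}{t}\Big).
\end{equation}
Indeed, apply the Cauchy--Schwarz inequality in $s$, and note that $\int_y^1f(st)^2dt/t$ exceeds $\int_y^1f(t)^2dt/t$ by at most $\|f\|_\infty^2|\log s|$. We set
\[
q(t)=\cT_1\omega_U(t)+\min(t,1),
\]
and we fix a compact neighbourhood $K_1\subset\Theta$ of $K$. The next lemma is proved in Section 6.

\begin{lem}\label{reg} There exist $c,\eps_0\in(0,1]$, a bounded operator $Y$ and a family $(W_\eps)_{0<\eps\le\eps_0}$ in $C^1(A)$, norm-$C^1$ in $\eps$, such that:
\begin{itemize}
\item[(a)] $\|W_\eps\|\le e^{-c\eps}$, $\|W_\eps-U^*\|\le C\eps$ and $\|\ad W_\eps\|\le C$.
\item[(b)] $Q_\eps:=\partial_\eps W_\eps-\ad W_\eps+Y$ satisfies $\|Q_\eps\|\le Cq(\eps)$.
\item[(c)] $\|Y\psi\|\le C\|(1-zU^*)\psi\|$ for all $\psi\in\cH$ and all $z\ne0$ with $\arg z\in K_1$.
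\end{itemize}
\end{lem}

Here is the central estimate.

\begin{prop}\label{second} For $\theta\in K$ and $0<y\le1$,
\[
y|F'(\zeta)|\le\eta(y)\,v(\zeta),\qquad\mbox{where}\quad\eta(y)=C\big(y+\cT_{1-\kappa}(q+b)(y)\big).
\]
The function $\eta$ is bounded on $(0,1]$, and
\begin{equation}\label{eta}
\int_y^1\eta(t)^2\,\frac{dt}{t}\le C\Big(1+\int_y^1\omega_U(t)^2\,\frac{dt}{t}\Big).
\end{equation}
\end{prop}
\pf On the half-plane $y>-c\eps$, define
\[
G_\eps=(1-zW_\eps)^{-1},\qquad F_\eps(\zeta)=\bra\varphi,(2G_\eps-1)\varphi\ket,\qquad v_\eps=1+\Re F_\eps .
\]
There $F_\eps$ is holomorphic and $v_\eps\ge1$. We write $d=y+c\eps$, so that $\|zW_\eps\|\le e^{-d}$. As $\eps\to0$, $F_\eps\to F$ locally uniformly on $y>0$.\\

{\it Step 1: the derivative in $\eps$.} Assume that $\theta\in K_1$, $y\ge-c\eps/2$ and $d\le3$. Then $\eps\le2d/c$ and $|z|\le2$. By the definition of $Q_\eps$,
\[
\partial_\eps G_\eps=\ad G_\eps+zG_\eps Q_\eps G_\eps-zG_\eps YG_\eps .
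\]
Since $(1-zU^*)G_\eps=1+z(W_\eps-U^*)G_\eps$ is uniformly bounded, Lemma \ref{reg} (c) gives $\|YG_\eps\varphi\|\le C\|\varphi\|\le Cd^{-1/2}b(d)$. We estimate the three terms by Lemma \ref{quad} and use $\sqrt{v_\eps}\le v_\eps$. This yields
\begin{equation}\label{deps}
|\partial_\eps F_\eps(\zeta)|\le C\,\frac{q(\eps)+b(d)}{d}\,v_\eps(\zeta).
\end{equation}

{\it Step 2: the mixed derivative.} From now on $\theta\in K$ and $0<y\le1$. Then $d\le2$, and $d$ is comparable to $y+\eps$. Fix $r\in(0,1/2]$ such that $K_1$ contains the closed $2r$-neighbourhood of $K$.

Inequality (\ref{deps}) applies at every point of the closed disk of centre $\zeta$ and radius $rd$, with $d$ replaced by a number in $[d/2,3d/2]$. On this disk $v_\eps\le3v_\eps(\zeta)$, by Harnack's inequality in the disk of radius $d$. Cauchy's estimate for the holomorphic function $\partial_\eps F_\eps$, together with (\ref{b}), gives
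\begin{equation}\label{mixed}
|\partial_\eps F'_\eps(\zeta)|\le C\,\frac{q(\eps)+b(y+\eps)}{(y+\eps)^2}\,v_\eps(\zeta).
\end{equation}

{\it Step 3: comparison of $v_\eps$ with $v$.} Harnack's inequality in the half-plane gives $v_\eps(\zeta)\le(1+1/c)\,v_\eps(\zeta+i\eps)$. Since $q$ and $b$ are bounded, (\ref{deps}) shows that $|\partial_{\eps'}\log v_{\eps'}(\zeta+i\eps)|\le C/\eps$ for $0<\eps'\le\eps$. Hence $v_\eps(\zeta+i\eps)\le Cv(\zeta+i\eps)$. By (\ref{compare}),
\begin{equation}\label{veps}
v_\eps(\zeta)\le C(1+\eps/y)^\kappa\,v(\zeta).
\end{equation}

{\it Step 4: integration.} We have $F'=F'_{\eps_0}-\int_0^{\eps_0}\partial_\eps F'_\eps\,d\eps$ and $|F'_{\eps_0}|\le C$. By (\ref{mixed}) and (\ref{veps}),
\[
y|F'(\zeta)|\le Cy+Cv(\zeta)\int_0^{\eps_0}\frac{y^{1-\kappa}}{(y+\eps)^{2-\kappa}}\big(q(\eps)+b(y+\eps)\big)\,d\eps .
\]
Substitute $\eps=sy$ in the term containing $q$, and $y+\eps=sy$ in the term containing $b$. Since $s(1+s)^{\kappa-2}\le\min(s,s^{-1})^{1-\kappa}$, the integral is at most $\cT_{1-\kappa}(q+b)(y)$. This proves the gradient bound. As $\kappa<1$, the properties of $\eta$ follow from (\ref{b}) and two applications of (\ref{average}). \ep

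The passage from gradient bounds to spectral measures is provided by the following lemma, proved in Section 7.

\begin{lem}\label{harm} Let $\mu$ be a positive measure on $\T$ of mass at most $1$, and let $v$ be given by the last member of (\ref{poisson}). Let $\eta\ge0$ be a bounded Borel function. Assume that $y|\nabla v|\le\eta(y)v$ for $0<y\le1$ and $\theta$ in a compact neighbourhood $K_1$ of a compact set $K$. Put $\Sigma(y)=\int_y^1\eta(t)^2dt/t$. Then:
\begin{itemize}
\item[(a)] For $1<p<\infty$ and $0<y\le1$, $\int_Kv(\theta+iy)^p\,d\theta\le Ce^{p(p-1)\Sigma(y)}$, where $C$ depends only on $p$, $K$ and $K_1$.
\item[(b)] For every $\lambda>1$, $\mu$ vanishes on the $h_{\eta,\lambda}$-null Borel subsets of $K$.
\end{itemize}
\end{lem}

\subsection{Proofs of the theorems}

The compact set $K\subset\Theta$ was arbitrary, so Propositions \ref{first} and \ref{second} also hold on any compact neighbourhood of it in $\Theta$. Since $\cH_{1/2}$ is dense, $E(N)=0$ as soon as $\mu(N)=0$ for all $\varphi$ under consideration.\\

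\noindent{\bf Proof of Theorem \ref{main}:} Statement (i) was recalled in Paragraph 4.1. If $U\in\cC^{1,2}(A)$, the right-hand side of (\ref{eta}) is bounded. By Lemma \ref{harm} (a), the functions $v(\cdot+iy)$ are bounded in $L^p(O)$ for an open neighbourhood $O$ of $K$, uniformly in $y$ and $\varphi$. The measures $(v-1)\,d\theta/2\pi$ converge weakly to $\mu$ as $y\to0$. Hence $\mu|_O$ has a density whose $L^p$ norm is at most $C$. This proves (iii) and the last assertion.

For $|z|<1$, $\bra\varphi,(1-zU^*)^{-1}\varphi\ket=\int(1-ze^{-i\tau})^{-1}d\mu(\tau)$. By M. Riesz's theorem, the contribution of $O$ belongs to the Hardy space $H^p({\mathbb D})$, with norm at most $C$. So it has radial limits in $L^p$ and almost everywhere. The contribution of $\T\setminus O$ is holomorphic across $K$ and uniformly bounded for $\arg z\in K$. Statement (ii) follows by polarization and from the identity $(1-\bar z^{-1}U^*)^{-1}=1-((1-zU^*)^{-1})^*$. \ep

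\noindent{\bf Proof of Theorem \ref{gauge}:} By (\ref{eta}), $h_{\eta,2}\le Ch_{\omega_U,\lambda}$ for some $\lambda$ independent of $\varphi$, and Lemma \ref{harm} (b) applies. If $\omega_U(t)\to0$, then $h_{\omega_U,\lambda}(t)=O(t^s)$ for every $s<1$. \ep

\noindent{\bf Proof of Theorem \ref{one}:} Inequality (\ref{compare}) with $y'=1$ gives $v(\theta+iy)\le Cy^{-\kappa}$, and (i) follows from (\ref{kernel}). By (\ref{grad1}), Lemma \ref{harm} applies with $\eta=\kappa+Cb$. By (\ref{b}), $\Sigma(y)=(\kappa^2+o(1))\log(1/y)$. Given $s<1-\kappa^2$, we thus have $h_{\eta,\lambda}(t)=O(t^s)$ for $\lambda>1$ close to $1$. This proves (ii). \ep

\noindent{\bf Remark:} Proposition \ref{second} also contains the uniform limiting absorption principle of \cite{abc}. If $U\in\cC^{1,1}(A)$ and $\varphi\in({\cal D}(A),\cH)_{1/2,1}$, then $q$, $b$ and $\eta$ belong to $L^1((0,1),dt/t)$. Hence $v$ is bounded above $K$, so $|F'|\le C\eta(y)/y$, and $F(\cdot+iy)$ converges uniformly on $K$.

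\section{On the proof of Theorem \ref{sharp}}

Let $Se_n=e_{n+1}$. The {\it rotation by $\beta$ of the plane $(e_m,e_n)$} maps $e_m$ to $\cos\beta\,e_m+\sin\beta\,e_n$ and $e_n$ to $-\sin\beta\,e_m+\cos\beta\,e_n$. An operator defined by rotations of mutually orthogonal planes is understood to fix the remaining basis vectors.

\begin{lem}\label{rot} Let $R$ rotate mutually orthogonal planes $(e_{m_j},e_{n_j})$ by angles $\beta_j$, with $\sup_j|m_j-n_j||\sin\beta_j|<\infty$. Then $U=SR\in C^1(A)$, and $B-1$ is a direct sum of operators $B_j$ on these planes, with
\[
\|B_j\|=|m_j-n_j||\sin\beta_j|,\qquad\|\cW_tB_j-B_j\|\le\|B_j\|\min(2,|m_j-n_j||t|).
\]
\end{lem}
\pf The finitely supported sequences form a core for $A$ which is invariant under $U$ and $U^*$. On this core, $U^*AU-A=1+R^*AR-A$. On the $j$-th plane, $A$ is a scalar plus $\frac12(m_j-n_j)\sigma$, where $\sigma={\rm diag}(1,-1)$, and $\|R^*\sigma R-\sigma\|=2|\sin\beta_j|$. This gives $\|B_j\|$ and the boundedness of $B$. The last estimate follows from $\|[A,B_j]\|\le|m_j-n_j|\,\|B_j\|$. \ep

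\subsection{Orthogonal polynomials}

We use the following facts from \cite[Sections 1.5, 1.7 and 4.2]{si}; the last one is due to \cite{cmv}. For every sequence $(\alpha_n)_{n\ge0}$ in $[0,1)$, there is a probability measure $\mu$ on the circle whose orthonormal polynomials satisfy $P_0=1$ and
\begin{equation}\label{szego}
\rho_nP_{n+1}=zP_n-\alpha_nP_n^*,\qquad\rho_nP_{n+1}^*=P_n^*-\alpha_nzP_n .
\end{equation}
Here $\rho_n=(1-\alpha_n^2)^{1/2}$ and $P_n^*(z)=z^n\overline{P_n(1/\bar z)}$. The polynomials $P_n^*$ have no zero in $\overline{\mathbb D}$. The functions $z^{-j}P_{2j}^*$ ($j\ge0$) and $z^{1-j}P_{2j-1}$ ($j\ge1$) form an orthonormal basis of $L^2(\mu)$.

We always take $\alpha_n=0$ for odd $n$. The basis then reads $e_j=z^{-j}P_{2j}$, $e_{-j}=z^{-j}P_{2j}^*$ ($j\ge0$), and it identifies $L^2(\mu)$ with $\ell^2({\mathbb Z})$. By (\ref{szego}), for $j\ge0$,
\[
ze_j=\rho_{2j}e_{j+1}+\alpha_{2j}e_{-j},\qquad ze_{-j-1}=-\alpha_{2j}e_{j+1}+\rho_{2j}e_{-j}.
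\]
So multiplication by $z$ is $SR_\alpha$, where $R_\alpha$ rotates $(e_j,e_{-j-1})$ by $\arcsin\alpha_{2j}$. The vector $e_0=1$ is cyclic, with spectral measure $\mu$.

\begin{lem}\label{chris} If $0<s\le1$ and $\mu(I)\le C|I|^s$ for all arcs $I$, then
\[
\inf_{n\ge1}\ n^{-s}\sum_{j<n}\ \prod_{l<j}\frac{1-\alpha_l}{1+\alpha_l}>0 .
\]
\end{lem}
\pf By (\ref{szego}), the product equals $P_j(1)^2$. The polynomial $D=\sum_{j<n}z^j$ satisfies $|D(e^{i\theta})|\le\min(n,\pi/|\theta|)$ for $|\theta|\le\pi$. A dyadic decomposition in $\theta$ gives $\|D\|^2_{L^2(\mu)}\le Cn^{2-s}$. Expanding $D$ on $P_0,\dots,P_{n-1}$, we get $n^2=D(1)^2\le\|D\|^2_{L^2(\mu)}\sum_{j<n}P_j(1)^2$. \ep

This already proves the last assertion of Theorem \ref{sharp}. Take $\alpha_{2j}=\kappa/(2j+1)$ and $U=SR_\alpha$. By Lemma \ref{rot}, $\|B-1\|=\kappa$. Since $(1-\alpha)/(1+\alpha)\le e^{-2\alpha}$, the sum in Lemma \ref{chris} is $O(n^{1-\kappa})$. This excludes every $s>1-\kappa$.

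\subsection{The construction}

Given a modulus $\omega$, set for $k\ge1$
\[
\gamma_k=\omega(4^{-k})/20,\qquad a_k=\sin\gamma_k,\qquad n_k=2\cdot4^k .
\]
Take $\alpha_{n_k}=a_k$, and $\alpha_n=0$ for all other $n$. In general $SR_\alpha\notin C^1(A)$. We remedy this by a unitary conjugation which spreads each rotation over many planes.

Let $L_k=4^k/2$ and $\Pi_{k,l}=(e_{4^k+l},e_{-4^k-1+l})$ for $0\le l<L_k$. These planes are orthogonal to each other and to $e_0$, and $R_\alpha$ rotates $\Pi_{k,0}$ by $\gamma_k$. Let $J$ rotate $\Pi_{k,l}$ by $\gamma_k(1-l/L_k)$ for $1\le l<L_k$. Then $S^*JS$ rotates $\Pi_{k,l}$ by $\gamma_k(1-(l+1)/L_k)$ for $0\le l<L_k$. Therefore
\[
U:=J^*SR_\alpha J=SR,
\]
where $R=(S^*JS)^*R_\alpha J$ rotates every $\Pi_{k,l}$ by $\gamma_k/L_k$. Since $Je_0=e_0$, this vector is cyclic for $U$, with spectral measure $\mu$.

By Lemma \ref{rot}, $U\in C^1(A)$, and the block of $B-1$ on $\Pi_{k,l}$ has norm at most $(2\cdot4^k+1)\gamma_k/L_k\le5\gamma_k$. Moreover,
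\[
\|\cW_tB-B\|\le15\sup_k\gamma_k\min(1,4^kt)\le\omega(t),
\]
by the two monotonicity properties of a modulus. This proves (\ref{example}).

If $\int_0^1\omega\,dt/t=\infty$, then $\sum a_k=\infty$ and the products in Lemma \ref{chris} tend to $0$. So $\mu(I)/|I|$ is unbounded, and statement (ii) follows from (\ref{kernel}).

\subsection{Singularity of the spectral measure}

Assume that $\int_0^1\omega^2dt/t=\infty$, and let $s_m=\sum_{k\le m}a_k^2$. All constants in this paragraph are absolute. Since $\omega$ is nondecreasing,
\begin{equation}\label{sm}
\int_{4^{-m}}^1\omega(t)^2\,\frac{dt}{t}\le C_1(1+s_m).
\end{equation}
In particular $s_m\to\infty$. Let $X_k=zP_{n_k}/P_{n_k}^*$. By (\ref{szego}),
\[
X_1=z^9,\qquad X_{k+1}=z^{6\cdot4^k}\frac{X_k-a_k}{1-a_kX_k},\qquad P^*_{n_m+1}=\prod_{k\le m}\frac{1-a_kX_k}{\sqrt{1-a_k^2}} .
\]
Thus $X_k$ is a finite Blaschke product, and $|X_k(z)|\le|z|^{4^k}$ on $\overline{\mathbb D}$. On the circle, $|X'_{k+1}|\le6\cdot4^k+2|X'_k|$ because $a_k\le1/20$. By induction, $|X'_k|\le3\cdot4^k$.

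Let $Y_k=\log(1-a_kX_k)$. It has mean zero on the circle, and $|\partial_\theta Y_k|\le6a_k4^k$. Also $|Y_k(z)|\le2a_k|z|^{4^k}$, so that $|\int_0^zY_k(w)\,dw/w|\le2a_k4^{-k}$. Hence $|\int_IY_k\,d\theta|\le4a_k4^{-k}$ for every arc $I$.

Denote by ${\mathbb E}_j$ the averaging operator over the dyadic arcs of length $2\pi2^{-j}$. The bounds on the derivative and on the integrals of $Y_k$ give
\[
\|Y_k-{\mathbb E}_jY_k\|_\infty\le Ca_k2^{2k-j},\qquad\|{\mathbb E}_jY_k\|_\infty\le Ca_k2^{j-2k}.
\]
Therefore $Z_m=\Re\sum_{k\le m}Y_k$ satisfies ${\mathbb E}_0Z_m=0$ and
\[
\sum_{j\ge0}\|({\mathbb E}_{j+1}-{\mathbb E}_j)Z_m\|_\infty^2\le C\sum_{j\ge0}\Big(\sum_{k\le m}a_k2^{-|j-2k|}\Big)^2\le Cs_m .
\]
The Azuma--Hoeffding inequality states that a sum of martingale differences bounded by constants $c_j$ is $\le-u$ with probability at most $\exp(-u^2/(2\sum c_j^2))$, for $u>0$. Hence, for some $c_2>0$,
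\begin{equation}\label{deviation}
{\rm Leb}\{Z_m\le-s_m/8\}\le2\pi e^{-c_2s_m}.
\end{equation}

On the other hand, $\mu$ concentrates on the set $N_m=\{Z_m\le-s_m/4\}$. Indeed, $\log|P^*_{n_m+1}|\ge Z_m+s_m/2$ and $\int|P^*_{n_m+1}|^2d\mu=1$, so
\[
\mu(\T\setminus N_m)\le e^{-s_m/2}.
\]
Choose a subsequence $(m_l)$ along which these bounds are summable. By the Borel--Cantelli lemma, $N=\bigcup_L\bigcap_{l\ge L}N_{m_l}$ carries $\mu$. By cyclicity, $E(N)=1$.

It remains to estimate the size of $N$. Divide $\T$ into arcs of length $t_m=2\pi4^{-m}$. Since $|\partial_\theta Z_m|\le4^m$, the oscillation of $Z_m$ on each arc is at most $2\pi$. For large $m$, the arcs which meet $N_m$ are thus contained in $\{Z_m\le-s_m/8\}$. Take $\lambda_0=c_2/(2C_1)$. By (\ref{sm}) and (\ref{deviation}), the sum of $h_{\omega,\lambda_0}(t_m)$ over these arcs is at most
\[
2\pi e^{-c_2s_m}e^{c_2(1+s_m)/2},
\]
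which tends to $0$. So each set $\bigcap_{l\ge L}N_{m_l}$ is $h_{\omega,\lambda_0}$-null, and so is their union $N$. As $h_{\omega,\lambda_0}(t)\ge t$, the set $N$ has Lebesgue measure zero. Finally, $U$ has no eigenvalue since it is strictly propagating on $\T$. This proves statement (i) and completes the proof of Theorem \ref{sharp}. \ep

\section{Regularization by Contractions}

This section contains the proof of Lemma \ref{reg}. By (\ref{twosided}) and the Cauchy--Schwarz inequality, $B\ge c_-/2-L\,E(\T\setminus\Theta)$ for some $L>0$. Choose a smooth function $\Psi\ge0$ on the circle which vanishes near $K_1$ and is at least $L$ outside $\Theta$. Then, for some $c,\eps_0\in(0,1]$,
\begin{equation}\label{global}
c\le B+\Psi(U)\le\eps_0^{-1}.
\end{equation}
Let $Y=\Psi(U)U^*$. The support of $\Psi$ is at a positive distance from $\{z:\arg z\in K_1\}$, so (c) follows from the functional calculus. The Fourier series of $\Psi$ and the bound $\|\ad U^n\|\le|n|\,\|B\|$ show that $Y\in C^1(A)$.

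Let $g(s)=(2\pi)^{-1/2}e^{-s^2/2}$. For bounded $X$, define the strong integral
\[
\cM_\eps X=\int_\R g(s)\,\cW_{\eps s}X\,ds .
\]
The map $\cM_\eps$ does not increase norms, it commutes with $\ad$ on $C^1(A)$, and $\cM_\eps=(\cM_{\eps/\sqrt2})^2$. Differentiating the kernel, we see that $\cM_\eps X$ is norm-smooth in $\eps>0$ and that
\begin{equation}\label{heat}
\ad^j\cM_\eps X=\Big(\frac i\eps\Big)^j\int_\R g^{(j)}(s)\,\cW_{\eps s}X\,ds,\qquad\partial_\eps\cM_\eps X=-\eps\,\ad^2\cM_\eps X .
\end{equation}
In particular, $\|\ad\cM_\eps X\|\le\|X\|/\eps$. If $X\in C^1(A)$, we also have $\|\cM_\eps X-X\|\le\eps\|\ad X\|$. We define
\[
W_\eps=\cM_\eps\big[\big(1-\eps(B+\Psi(U))\big)U^*\big]=\cM_\eps U^*+\eps\,\ad\cM_\eps U^*-\eps\cM_\eps Y .
\]
By (\ref{global}), $\|W_\eps\|\le1-c\eps$ for $\eps\le\eps_0$. The other two estimates in (a) follow from the bounds just stated.

By (\ref{heat}),
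\begin{align*}
Q_\eps={}&-2\eps\,\ad^2\cM_\eps U^*-\eps^2\ad^3\cM_\eps U^*\\
&+(Y-\cM_\eps Y)+\eps\,\ad\cM_\eps Y+\eps^2\ad^2\cM_\eps Y .
\end{align*}
The second line is $O(\eps)$ because $Y\in C^1(A)$. The function $g''$ is even with integral zero, and $\omega_{U^*}=\omega_U$. Hence
\[
\eps\|\ad^2\cM_\eps U^*\|\le\int_0^\infty|g''(s)|\,s\,\omega_U(\eps s)\,ds\le C\,\cT_1\omega_U(\eps).
\]
Finally, with $\eps'=\eps/\sqrt2$,
\[
\eps^2\|\ad^3\cM_\eps U^*\|=\eps^2\|\ad\cM_{\eps'}(\ad^2\cM_{\eps'}U^*)\|\le C\,\cT_1\omega_U(\eps')\le C\,\cT_1\omega_U(\eps).
\]
This proves (b). \ep

\section{Poisson Integrals and Square Dini Conditions}

This section contains the proof of Lemma \ref{harm}. Part (a) is a localized form of the classical integral means argument; compare \cite[Chapter 8]{po} and \cite{gn}.\\

\noindent{\bf Proof of (a):} Choose a smooth function $\chi$ with $0\le\chi\le1$, equal to $1$ on $K$ and supported in $K_1$. Let
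\[
\Lambda(y)=\int_\T\chi(\theta)^{2p+2}\,v(\theta+iy)^p\,d\theta .
\]
Since $v$ is harmonic, $\Delta(v^p)=p(p-1)v^{p-2}|\nabla v|^2$. Two integrations by parts in $\theta$ give
\[
\Lambda''(y)\le p(p-1)\frac{\eta(y)^2}{y^2}\Lambda(y)+C\int_\T\chi^{2p}v^p\,d\theta .
\]
Separating the cases $\chi^2\ge y$ and $\chi^2<y$, we see that $\chi^{2p}\le y^{-1}\chi^{2p+2}+y^p$. As $v\le C/y$, the last integral is at most $\Lambda(y)/y+C$. The numbers $\Lambda(1)$ and $|\Lambda'(1)|$ are bounded by a constant. Taylor's formula at $1$ thus gives
\[
\Lambda(y)\le C+\int_y^1(t-y)\Lambda''(t)\,dt\le C+\int_y^1\Big(p(p-1)\frac{\eta(t)^2}{t}+C\Big)\Lambda(t)\,dt .
\]
Gronwall's lemma concludes. \ep

\noindent{\bf Proof of (b):} Fix $p\in(1,\lambda)$ and let $\nu=\mu|_K$. For $0<y\le1$, set
\[
f_y(\theta)=\frac{\nu([\theta-y,\theta+y])}{2y},\qquad D_y=\sup_{y\le t\le1}f_t .
\]
The function $f_y$ is supported within distance $y$ of $K$, and $f_y\le Cv(\cdot+iy)$ by (\ref{kernel}). We use (a) on a slightly larger compact set for small $y$, and the bound $f_y\le1/(2y)$ otherwise. This gives $\|f_y\|_p^p\le Ce^{p(p-1)\Sigma(y)}$.

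Let $M$ be the Hardy--Littlewood maximal operator. If $|\theta'-\theta|\le y\le t\le1$, Fubini's theorem gives $\nu([\theta-t,\theta+t])\le\int_{|\tau-\theta'|\le3t}f_y(\tau)\,d\tau$. Hence $D_y(\theta)\le3Mf_y(\theta')$. Raise this to the power $p-1$, average over $\theta'$ and integrate against $d\nu(\theta)$. By H\"older's inequality and the maximal theorem,
\[
\int D_y^{p-1}d\nu\le C\int_\T(Mf_y)^{p-1}f_y\,d\theta'\le C\|f_y\|_p^p\le Ce^{p(p-1)\Sigma(y)} .
\]

For $n\ge1$, let $D^{(n)}=\sup\{f_t:0<t\le1,\ \Sigma(t)\le n\}$. By monotone convergence, $\int(D^{(n)})^{p-1}d\nu\le Ce^{p(p-1)n}$. Since $\lambda>p$, the series $\sum_n(e^{-\lambda n}D^{(n)})^{p-1}$ is $\nu$-integrable. Consequently
\[
D^*:=\sup_{0<t\le1}e^{-\lambda\Sigma(t)}f_t\le e^\lambda\sup_ne^{-\lambda n}D^{(n)}
\]
is finite $\nu$-almost everywhere. An arc $I$ of length at most $1$ which meets $\{D^*\le L\}$ satisfies $\nu(I)\le2L\,h_{\eta,\lambda}(|I|)$. If $N$ is an $h_{\eta,\lambda}$-null Borel set, it follows that $\nu(N\cap\{D^*\le L\})=0$ for every $L$. Hence $\nu(N)=0$. \ep

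\end{document}
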